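\documentclass{elsarticle}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\begin{frontmatter}
\title{Half-Geodesics and the Perimeters of Triangles in Besse Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
If the geodesics of a Riemannian sphere are all closed and of one length, then no triangle has perimeter greater than that length. This note proves the inequality with a single application of Morse theory. A short proof follows of the theorem of Adelstein and Schmidt that such a sphere is Blaschke when half-geodesics cover it.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Two points of a closed geodesic are never farther apart than half its prime length. When every arc of half the prime length is minimizing, the curve is called a \emph{half-geodesic}. A closed Riemannian manifold is \emph{Besse} if all its geodesics are closed, and \emph{Blaschke} if its injectivity radius and diameter agree. Throughout, $n\geq 2$. The following is the main theorem of Adelstein and Schmidt \cite{AS}.

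\begin{thm}\label{main}
Let $M$ be a Besse $n$-sphere such that
\begin{enumerate}
\item the prime geodesics share a common length, and
\item the half-geodesics cover $M$.
\end{enumerate}
Then $M$ is Blaschke.
\end{thm}

The first hypothesis is automatic, by \cite{GG} for $n=2$, by \cite{RW} for $n\geq 4$, and by the recent preprint \cite{Dit} for $n=3$. Blaschke spheres are round \cite[Appendix D]{Besse}. Given these results, the second hypothesis alone singles out the round spheres among Besse spheres.

This note derives Theorem \ref{main} from an inequality that does not mention half-geodesics. If the prime geodesics of a Besse sphere have length two, then any three points satisfy
\[
d(p,x)+d(x,y)+d(y,p)\leq 2 .
\]
When two of the points are at distance one, the third must therefore lie on a shortest path between them, and the theorem follows at once.

The proof in \cite{AS} adapts an argument of Lin and Schmidt \cite{LS}, and is adapted in turn to projective spaces in \cite{AV}. It lowers the energy of a sweepout by paths ending at an auxiliary point, transports the sweepout to the intended endpoint with an energy estimate, lowers it again across a gap in the critical values, and then examines a small distance sphere. Its index estimate uses a lemma from \cite{LS}, Klingenberg's injectivity radius estimate, and the roundness of Blaschke spheres.

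Two ideas from \cite{AS,LS} are kept here: long geodesics have large index, and a topologically essential family of paths covers the sphere. The new observation is that a geodesic from $p$ to $x$ cannot have length in $(2-d(p,x),2]$, so that the first deformation already gives a sharp inequality. An inequality between distances passes from generic points to all points by continuity, and the remaining steps disappear. The index estimate is proved directly, by the classical reasoning behind the Bott--Samelson theorem (cf.\ \cite[Theorem 7.23]{Besse}). The only tools needed for Theorem \ref{main} are then the basic ones in Milnor's book \cite{Mil}.

The same inequality yields the companion theorem of \cite{AS}. As there, the last step is a rigidity theorem of Bangert \cite{Ban}. Hypersurfaces are understood to be nonempty, embedded, compact and without boundary.

\begin{thm}\label{hyper}
Let $M$ be a Besse $n$-sphere such that
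\begin{enumerate}
\item the prime geodesics share a common length, and
\item some totally geodesic hypersurface $N$ is covered by half-geodesics of $M$ tangent to $N$.
\end{enumerate}
Then $M$ is round, and in particular Blaschke.
\end{thm}

When $n=2$, any half-geodesic can serve as $N$. With \cite{GG}, this recovers the following Corollary of \cite{AS}. A strengthening in terms of min-max widths appears in \cite[Theorem D]{AMM}.

\begin{cor}
The only Besse $2$-spheres containing a half-geodesic are the round ones.
\end{cor}

\section{Examples in Context}

The examples below show that the perimeter inequality is sharp and indicate where the hypotheses matter.

\begin{ex}
On the round sphere of diameter one, a pair of antipodal points and any third point give equality. The same holds for the two poles of a Zoll sphere of revolution with geodesics of length two \cite[Chapter 4]{Besse}. One pair of points at distance one therefore does not force roundness. Some Zoll spheres have no such pair at all \cite{BCK}.
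\end{ex}

\begin{ex}
Give $\mathbb{RP}^n$ or $\mathbb{CP}^n$ its standard metric of diameter one. Prime geodesics have length two, but three mutually orthogonal lines are the vertices of a triangle of perimeter three. In $\mathbb{RP}^n$ the index estimate below fails. In $\mathbb{CP}^n$ it holds, but the complement of a point is not contractible.
\end{ex}

\begin{ex}
The meridians of an oblate ellipsoid of revolution are half-geodesics and cover the surface \cite[Section 2]{AS}. The second hypothesis of Theorem \ref{main} is thus insufficient for general metrics on the sphere.
\end{ex}

\section{Proofs}

From now on $M$ is a Besse $n$-sphere, scaled so that every prime geodesic has length two. For a unit vector $v$, write $\gamma_v$ for the geodesic with initial velocity $v$. Then $\gamma_v(t+2)=\gamma_v(t)$ for all $t$. Any two points lie on a common geodesic, so $\operatorname{diam}M\leq 1$.

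Both theorems rest on the following Proposition, whose proof closes the section.

\begin{prop}\label{perimeter}
For all $p,x,y\in M$,
\[
d(p,x)+d(x,y)+d(y,p)\leq 2 .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} assuming Proposition \ref{perimeter}]
Let $p$ lie on a half-geodesic, and let $q$ be the opposite point of that half-geodesic, so that $d(p,q)=1$. Take a unit vector $v\in T_pM$, and put $y=\gamma_v(\epsilon)$ with $0<\epsilon<\operatorname{inj}M$. By the Proposition,
\[
\epsilon+d(y,q)=d(p,y)+d(y,q)\leq 1=d(p,q).
\]
So $\gamma_v|_{[0,\epsilon]}$ followed by a shortest path from $y$ to $q$ is a shortest path from $p$ to $q$. It has no corner, and hence equals $\gamma_v|_{[0,1]}$. Thus
\begin{equation}\label{focus}
\gamma_v|_{[0,1]} \text{ is minimizing and ends at } q, \text{ for every unit } v\in T_pM .
\end{equation}
By hypothesis this applies to every $p$, whence $1\leq\operatorname{inj}M\leq\operatorname{diam}M\leq 1$.
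\end{proof}

A \emph{chord} of a Riemannian manifold with boundary is a nonconstant geodesic segment that meets the boundary exactly in its endpoints. Bangert's theorem \cite{Ban} states that a compact connected Riemannian manifold with nonempty smooth boundary, all of whose chords have the same length, is a round hemisphere.

\begin{proof}[Proof of Theorem \ref{hyper} assuming Proposition \ref{perimeter}]
Replace $N$ by one of its components. A geodesic tangent to $N$ stays in $N$, so for each $p\in N$ statement \eqref{focus} holds with some $q\in N$.

Let $v\in T_pM$ be a unit vector transverse to $N$, and suppose $\gamma_v(t)\in N$ with $0<t<1$. Since $N$ is complete and connected, $\gamma_v(t)=\gamma_w(s)$ for some unit $w\in T_pN$. By periodicity, and after changing the sign of $w$ if necessary, $0\leq s\leq 1$. Both geodesics minimize on $[0,1]$, so $s=t$. Now $\gamma_w|_{[0,t]}$ followed by $\gamma_v|_{[t,1]}$ is a shortest path from $p$ to $q$. It has no corner, so $v=w$, a contradiction. Hence $\gamma_v$ first returns to $N$ at time one.

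By the Jordan--Brouwer theorem, $N$ divides $M$ into two compact connected manifolds with boundary $N$. Their chords start transversely to $N$, and so have length one. By Bangert's theorem both pieces have constant curvature $\pi^2$. Therefore $M$ is round.
\end{proof}

The proof of Proposition \ref{perimeter} uses the following standard facts.

Given $p,x\in M$, let $\Omega$ be the space of piecewise smooth paths $[0,1]\to M$ from $p$ to $x$. Its inclusion into the space $\Omega^*$ of continuous paths from $p$ to $x$ is a homotopy equivalence \cite[Theorem 17.1]{Mil}. Since $M$ is a sphere, $H_{n-1}(\Omega^*)\cong\mathbb{Z}$ \cite[Corollary 17.4]{Mil}. For $a>0$, let $\Omega_a\subset\Omega$ consist of the paths of energy at most $a^2$. These paths have length at most $a$.

The index of a geodesic segment is the number of its interior points conjugate to the initial point, counted with multiplicity \cite[Theorem 15.1]{Mil}. Suppose that $x$ is a regular value of $\exp_p$ and that no geodesic from $p$ to $x$ has length $a$. Then, up to homotopy, $\Omega$ is obtained from $\Omega_a$ by attaching one cell for each geodesic from $p$ to $x$ of length greater than $a$, the dimension of the cell being the index \cite[Theorem 17.3 and its proof]{Mil}.

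\begin{lemma}\label{index}
Every geodesic segment in $M$ longer than two has index at least $n$.
\end{lemma}

\begin{proof}
Fix $p\in M$, and let $B\subset T_pM$ be the open ball of radius two. By periodicity, $\exp_p$ is invariant under the smooth involution
\[
\iota(tv)=(t-2)v \qquad (|v|=1,\ 0<t<2)
\]
of $B\setminus\{0\}$, which exchanges the radii $t$ and $2-t$. As $\exp_p$ is nonsingular near the origin, it is also nonsingular at all radii in some interval $[r,2)$. The index form of $\gamma_v|_{[0,r]}$ is therefore nondegenerate for every unit $v\in T_pM$. It varies continuously with $v$ and the unit sphere is connected, so its index $k$ does not depend on $v$.

Suppose $k=0$. Then $\exp_p$ is a local diffeomorphism on all of $B$. In polar coordinates, $B$ is a round sphere of diameter two with one pole removed, and $\iota$ is the antipodal map. So $\exp_p$ descends to a local diffeomorphism $\mathbb{RP}^n\to M$. By compactness this is a covering, which is impossible because $M$ is simply connected and $\mathbb{RP}^n$ is not. Thus $k\geq 1$.

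Finally, $\exp_p$ is constant on the sphere of radius two, so $\gamma_v(2)$ is conjugate to $p$ with multiplicity $n-1$. A segment from $p$ longer than two therefore has index at least $k+n-1\geq n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{perimeter}]
By Sard's theorem and continuity of the distance, it is enough to treat the case where $x\neq p$ is a regular value of $\exp_p$. Fix $a$ with
\[
2-d(p,x)<a<2 .
\]
No geodesic from $p$ to $x$ has length in $[a,2]$: continuing it until time two would lead from $x$ back to $p$ along a path of length at most $2-a<d(p,x)$. By Lemma \ref{index}, $\Omega$ is then obtained from $\Omega_a$ by attaching cells of dimension at least $n$. Hence inclusion induces a surjection
\[
H_{n-1}(\Omega_a)\longrightarrow H_{n-1}(\Omega^*)\cong\mathbb{Z}.
\]

If every path in $\Omega_a$ avoided $y$, this inclusion would factor through the space of continuous paths from $p$ to $x$ in $M\setminus\{y\}\cong\mathbb{R}^n$. That space is convex, so the surjection would be zero. Some path of length at most $a$ therefore runs from $p$ to $x$ through $y$, and
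\[
d(p,y)+d(y,x)\leq a .
\]
Letting $a$ decrease to $2-d(p,x)$ gives the inequality.
\end{proof}

\end{document}
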